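\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.5cm]{geometry}
\newtheorem{theo}{\indent Theorem}[section]
\newtheorem{prop}[theo]{\indent Proposition}
\newtheorem{lem}[theo]{\indent Lemma}
\newtheorem{cor}[theo]{\indent Corollary}
\newtheorem{rem}[theo]{\indent Remark}
\newtheorem{ass}[theo]{\indent Assumption}
\newenvironment{proof}{\noindent{\bf Proof }}{\hfill$\bullet$\vspace{0.25cm}}
\numberwithin{equation}{section}
\def\R{\mathbb{R}}
\def\E{\mathbb{E}}
\def\P{\mathbb{P}}
\def\Q{\mathbb{Q}}
\def\1{\mathbf{1}}
\def\eps{\varepsilon}

\begin{document}

\title{Hitting times of large sets determine the rate\\ in the Ergodic Theorem for Markov processes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $X$ be a Markov process with invariant probability $\mu$, and let $H(t)$ be the supremum of $\P_\mu(T_A\ge t)$ over the sets with $\mu(A)\ge1/2$, where $T_A$ is the hitting time of $A$. We prove a non asymptotic deviation inequality for $\frac1t\int_0^tf(X_s)ds-\mu(f)$, $f$ bounded, which has numerical constants and involves the process only through $H$. No irreducibility, regeneration, reversibility, mixing or spectral gap is assumed.

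It follows that the Ergodic Theorem holds at a given log-convex rate for every bounded function if and only if every such hitting time has a tail of that rate. In particular, Hoeffding's inequality is equivalent to their exponential integrability. Below the exponential scale we obtain exact asymptotics. For instance, if $H$ is regularly varying of index $-q<0$, then for $0<\eps<1$
$$\sup_{0\le f\le1}\P_\mu\left(\frac1t\int_0^tf(X_s)ds-\mu(f)\ge\eps\right)\sim\left(1+q\,\frac{1-\eps}{\eps}\right)H(\eps t),$$
and the deviation is produced by a single excursion away from one fixed set.
\end{abstract}

{\it MSC 2020}: 60F10, 60E15, 60J25, 60J55, 60J60

\section{Introduction}

Let $X$ be a Markov process on a Polish space, with invariant probability $\mu$. If the stationary process is ergodic, then for every bounded $f$ and every $\eps>0$
\begin{equation}\label{erg}
\P_\mu\left(\left|\frac1t\int_0^tf(X_s)ds-\mu(f)\right|\ge\eps\right)\to0\qquad\mbox{as }t\to\infty.
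\end{equation}
The aim of this paper is to identify the speed of this convergence, for an arbitrary process, in terms of hitting times. Call a set $A$ {\it large} if $\mu(A)\ge1/2$, write $S_t(f)=\int_0^t(f(X_s)-\mu(f))ds$, and put
\begin{equation}\label{HD}
H(t)=\sup_{A\ {\rm large}}\P_\mu(T_A\ge t),\qquad D(t,x)=\sup_{0\le f\le1}\P_\mu\Big(\sup_{s\le t}S_s(f)\ge x\Big).
\end{equation}
Avoiding a large set $A$ is an obvious obstruction to fast convergence: taking $f=\1_{A^c}$ gives
\begin{equation}\label{lower}
H(t)\le D(t,t/2).
\end{equation}
We show that there is no other obstruction. For all $t,x,w,y,\alpha>0$,
\begin{equation}\label{main}
D(t,x+w)\le\max\left\{\exp\Big(1-\alpha x+2t\alpha^2\int_0^ye^{\alpha s}H(s)ds\Big),\ \frac{2t}{w}H(y)\right\},
\end{equation}
see Theorem \ref{thm:main}. This inequality and its proof have three main consequences.
\begin{enumerate}
\item Let $r$ be a log-convex rate, for instance polynomial, stretched exponential or exponential. The probability in \eqref{erg} decays at rate $r$ for each $f$ and $\eps$ if and only if the hitting time of each large set has a tail of rate $r$. In that case $D(t,\eps t)\le C\eps^{-1}r(\eps^2t/C)$ (Theorem \ref{thm:iff}). For the exponential rate, the best constants in Hoeffding's inequality and in the tail of hitting times agree up to a factor $10$ (Corollary \ref{cor:hoef}).
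\item If $-\log H$ tends to infinity and is regularly varying of index $\gamma\in[0,1)$, then $\log D(t,\eps t)\sim\log H(\eps t)$ (Theorem \ref{thm:log}).
\item If $H$ is regularly varying of index $-q<0$, then $D(t,x)\sim(1+q(t-x)/x)H(x)$ for moderate and large deviations $x$. Moreover there is one set $A$, independent of $f$ and $t$, whose longest excursion carries the deviation (Theorem \ref{thm:exact}).
\end{enumerate}
Arbitrary initial laws, unbounded functions and discrete time are also treated. The theory concerns the class of all bounded functions. When $H$ does not tend to zero, it gives no information on smaller classes such as Lipschitz functions.

Let us review the earlier work. Our starting point is the paper of L\"ocherbach, Loukianova and Loukianov, \cite{LLL}, who deduce polynomial bounds in \eqref{erg} from moments of hitting times, for one-dimensional diffusions. Their tool is regeneration. L\"ocherbach and Loukianova, \cite{LL}, obtain the optimal power of $t$ for Harris processes by Nummelin splitting. For Harris chains the same method gives the inequalities of Cl\'emen\c{c}on, \cite{Cl}, Adamczak, \cite{Ad}, and Adamczak and Bednorz, \cite{AB}; see also Dedecker and Gou\"ezel, \cite{DG}, who characterize geometric ergodicity of irreducible aperiodic chains by concentration. These results require a minorization condition, which may fail in infinite dimension and which enters the constants. Precise asymptotics go back to the independent case, see Nagaev, \cite{Na}; for regularly varying functions of regenerative chains see Mikosch and Wintenberger, \cite{MW}.

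A second approach is spectral: see Wu, \cite{Wu}, Lezaud, \cite{Le}, Cattiaux and Guillin, \cite{CG}, Paulin, \cite{Pa}, and Huang and Li, \cite{HL}, who only need the singular-value gap of Chatterjee, \cite{Ch}. It gives exponential bounds. For reversible processes such bounds are equivalent to the Poincar\'e inequality, see Guillin, L\'eonard, Wu and Yao, \cite{GLWY}, whose link with hitting times is known from Carmona and Klein, \cite{CK}, and Cattiaux, Guillin and Zitt, \cite{CGZ}. Thus the reversible exponential case of our first consequence is essentially known. Without a gap, \cite{CG} falls back on mixing coefficients. Polynomial inequalities under mixing conditions are due to Rio, \cite{Rio}, and to Dedecker, Gou\"ezel and Merlev\`ede, \cite{DGM}. Section 6 improves the polynomial rates of \cite{CG} and answers, for strongly mixing chains, a question left open in \cite{DGM}.

Hitting times of large sets are a familiar quantity for finite chains. Under reversibility they characterize the mixing time, by Aldous, \cite{Al}, Oliveira, \cite{Ol}, and Peres and Sousi, \cite{PS}; see also \cite{GKOP}. Started from equilibrium, they characterize the relaxation time and a non-reversible version of it, by Hermon, \cite{He}. A Hoeffding inequality in terms of the maximal hitting time of points was given by Moulos, \cite{Mo}. As far as we know, deviation bounds have not been derived before from $H$ alone.

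The proof starts, as in Marton's entropy method, \cite{Ma}, by conditioning on the deviation. We then split the occupation density of the conditioned process at its median, as one does for Cheeger's inequality. This produces two large sets. The new step is to compare the excursions from these sets before and after conditioning, by means of Kac's formula. The excursions need not be independent, because the sets are chosen so that the law of their starting points is controlled.

Section 2 contains the notation and the auxiliary results. The deviation inequalities are proved in section 3, the necessary and sufficient conditions in section 4, and the exact asymptotics in section 5. In the last section we estimate $H$ from mixing coefficients, from weak Poincar\'e inequalities, and from the drift of a multidimensional diffusion.

\section{Notation, standing assumption and auxiliary results}

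The following is our only standing assumption.

\begin{ass}
$X$ is a time-homogeneous Markov process with right-continuous paths in a Polish space $E$, and $\mu$ is an invariant probability.
\end{ass}

We work on the canonical space, with laws $\P_z$, natural filtration and shifts $\theta_s$. We write $\P$ and $\E$ for $\P_\mu$ and $\E_\mu$. Sets and functions on $E$ are Borel. Hitting times are understood as
$$T_A=\inf\Big\{t\ge0:\int_0^t\1_A(X_s)ds>0\Big\},$$
and $H_A(t)=\P(T_A\ge t)$. The functions $H$ and $D$ are given by \eqref{HD}. Lower deviations and general bounded functions reduce to $D$ by an affine change of $f$.

A {\it gap} of $A$ is a connected component of the complement of the support of the measure $\1_A(X_s)ds$. The gaps in $[0,t]$ are the traces of the gaps on $[0,t]$, and $N(t,x)$ is the number of those which are longer than $x$.

\begin{lem}\label{lem:gaps}
For every set $A$ the following holds.
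\begin{enumerate}
\item $\P(X_0\in A,\,T_A>0)=0$. In particular $H(t)\le1/2$ for $t>0$.
\item $H_A$ is convex, hence $H_A(t)-H_A(t+b)\le\frac{2b}{t}H_A(t/2)$ for $t,b>0$.
\item $\E N(t,x)=H_A(x)+(t-x)|H_A'(x)|$ for $0<x<t$, where $H_A'$ is the right derivative.
\end{enumerate}
\end{lem}

\begin{proof}
The process spends no time in $A$ during the gaps, so $\int_0^1\1_{\{X_s\in A,\,T_A\circ\theta_s>0\}}ds=0$. Taking expectations gives 1. Next, $H_A(t)-H_A(t+b)$ is the probability of spending no time in $A$ during $[0,t]$ and some time during $[t,t+b]$. By stationarity it is non-increasing in $t$. Thus the monotone function $H_A$ is midpoint convex, which gives 2. Finally, summing over the gaps $J$ in $[0,t]$,
$$\E\sum_J(|J|-x)_+=\E\int_0^{t-x}\1_{\{T_A\circ\theta_s\ge x\}}ds=(t-x)H_A(x),$$
and 3 follows by differentiating from the right.
\end{proof}

\begin{rem}\label{rem:usual}\rm
For a strong Markov process, $H$ does not change if $T_A$ is replaced by the usual entrance time. Indeed, the latter is at most $T_A$. Conversely, by the lemma, $A$ contains a countable union of compact sets, of the same measure, from whose points $T_A=0$ almost surely; the entrance time of this union is at least $T_A$.

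A Markov chain $(Y_n)$ is covered by taking $X_t=(Y_{\lfloor U+t\rfloor},\,U+t\ {\rm mod}\ 1)$, with $U$ independent and uniform on $[0,1)$. If $h(n)$ is the supremum of $\P(Y_1,\dots,Y_n\notin A)$ over large sets, then $h(n+1)\le H(n)\le h(n-1)$. For $0\le f\le1$, sums and integrals differ by at most $1$.
\end{rem}

To avoid regularity assumptions we observe $X$ at Poisson times. Let $\Pi$ be a Poisson process of unit intensity on $(0,\infty)^2$, independent of $X$ and shifted together with it. For $\lambda>0$, the {\it $A$-marks} are the times $s$ such that $X_s\in A$ and $(s,v)\in\Pi$ for some $v\le\lambda$. Given $X$, they form a Poisson process of intensity $\lambda\1_A(X_s)ds$. We use two facts.
\begin{itemize}
\item If $\zeta$ is a function of $X$, the first $A$-mark after $\zeta$ decreases almost surely to $\zeta+T_A\circ\theta_\zeta$ as $\lambda\uparrow\infty$.
\item The Markov property holds at every stopping time of $(X,\Pi)$ which is a mark when it is finite. To see this, condition on $\Pi$: the stopping time then takes countably many values.
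\end{itemize}

The next identity is a form of Kac's return time formula, \cite{Kac}. Its proof is the rate conservation argument of queueing theory, see \cite{Mi}.

\begin{prop}\label{prop:kac}
Let $g\ge0$ be $\mu$-integrable, let $\sigma$ be the first $A$-mark, and put $\xi=\int_0^\sigma g(X_s)ds$. Let $\phi$ be bounded and vanish on $[y,\infty]$ for some $y<\infty$, and let $F(v)=\int_0^v\phi$. Then
$$\lambda\int_A\E_zF(\xi)\,\mu(dz)=\E[g(X_0)\phi(\xi)].$$
\end{prop}

\begin{proof}
Between marks, $s\mapsto F(\xi\circ\theta_s)$ is absolutely continuous with derivative $-g(X_s)\phi(\xi\circ\theta_s)$. At a mark it jumps from $F(0)=0$. Hence
$$F(\xi\circ\theta_1)-F(\xi)=\sum_{{\rm marks}\ s\le1}F(\xi\circ\theta_s)-\int_0^1g(X_s)\phi(\xi\circ\theta_s)ds.$$
Take expectations, using stationarity and the Markov property at the marks.
\end{proof}

We shall often replace a set $A$ by the set of points from which it is reached quickly,
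$$A(\ell,\eta)=\{z:\P_z(T_A\ge\ell)\le\eta\},\qquad\ell,\eta>0.$$
By Markov's inequality its complement has measure at most $H_A(\ell)/\eta$.

\begin{lem}\label{lem:enl}
Let $A'=A(\ell,\eta)$.
\begin{enumerate}
\item For $u\ge0$ and $y>0$, $\ \P(T_A\ge u+y+\ell,\ T_{A'}\circ\theta_u<y)\le\eta H_A(u)$.
\item If $\eta=1/e$, then $\P\big(\int_0^{T_A}\1_{A'}(X_s)ds\ge v\big)\le5e^{-v/(2\ell)}$ for all $v>0$.
\end{enumerate}
\end{lem}

\begin{proof}
1. Let $\sigma$ be the first $A'$-mark after $u$. On the event considered, $\sigma<u+y$ and $T_A\circ\theta_\sigma\ge\ell$ for all large $\lambda$. Moreover $\P(T_A\ge u,\ \sigma<\infty,\ T_A\circ\theta_\sigma\ge\ell)\le\eta H_A(u)$. Apply Fatou's lemma.

2. The integral equals $\int_0^\ell n_udu$, where $n_u$ counts the times $s<T_A$ of the form $u+k\ell$, $k\ge0$, with $X_s\in A'$. The Markov property at these successive times gives $\P(n_u\ge j+1)\le e^{-j}$, so $\E e^{n_u/2}\le5$. By Jensen's inequality $\E\exp(\frac1{2\ell}\int_0^\ell n_udu)\le5$.
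\end{proof}

\section{The deviation inequalities}

We first estimate the occupation measure of the process conditioned on an arbitrary event. Taking for this event the deviation itself then gives \eqref{main}.

\subsection{The occupation measure given a rare event}

Let $G$ be an event depending on $X$, with $\P(G)=e^{-L}>0$, and let $\Q=\P(\,\cdot\mid G)$. Let $\tau\le t$ be a stopping time of $X$. The measure $B\mapsto\E_\Q\int_0^\tau\1_B(X_s)ds$ has a bounded density $\rho$ with respect to $\mu$, and $\mu(\rho)\le t$. The following proposition is the core of the paper. It transfers a bound on $\rho$ from a set to the whole space.

\begin{prop}\label{prop:key}
Let $g\ge0$ be $\mu$-integrable, $m\ge0$, $\alpha,y>0$, and $\xi^A=\int_0^{T_A}g(X_s)ds$.
\begin{enumerate}
\item If $\rho\le m$ on $A$, then
$$\mu(g\rho)\le m\,\E\big[g(X_0)e^{\alpha(\xi^A\wedge y)}\big]+\frac{L+\log\E e^{\alpha(\xi^A\wedge y)}}{\alpha}+\E_\Q\int_0^\tau g(X_s)\1_{\{\xi^A\circ\theta_s\ge y\}}ds.$$
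\item If $\rho\ge m$ on $A$, then
$$\mu(g\rho)\ge m\,\E\big[g(X_0)(1-\alpha\xi^A)_+\big]-\frac{L+1}{\alpha}.$$
\end{enumerate}
\end{prop}

\begin{proof}
Let $\sigma_0=0$, let $\sigma_1<\sigma_2<\dots$ be the $A$-marks, and let $n$ be the number of marks strictly before $\tau$. Put $\xi_i=\int_{\sigma_i}^{\sigma_{i+1}}g(X_s)ds$ and $\xi=\xi_0$. Since $G$ and $\tau$ depend only on $X$, for bounded $\varphi$ we have
\begin{equation}\label{camp}
\E_\Q\sum_{i=1}^n\varphi(X_{\sigma_i})=\lambda\int_A\varphi\rho\,d\mu.
\end{equation}
Also, for $Z>0$ with $\log Z$ integrable under $\Q$, Jensen's inequality gives
\begin{equation}\label{jensen}
\E_\Q\log Z\le\log\E_\Q Z\le L+\log\E Z.
\end{equation}

1. Let $\varphi(z)=\E_z[e^{\alpha(\xi\wedge y)}-1]$ and
$$Z=\exp\Big(\alpha(\xi_0\wedge y)+\sum_{i=1}^n\big[\alpha(\xi_i\wedge y)-\varphi(X_{\sigma_i})\big]\Big).$$
The event $\{i\le n\}$ is known at time $\sigma_i$. On this event, under $\P$, the $i$-th factor of $Z$ has conditional expectation $(1+\varphi)e^{-\varphi}(X_{\sigma_i})\le1$. The partial products thus form a supermartingale, and $\E Z\le\E e^{\alpha(\xi\wedge y)}$. By \eqref{jensen} and \eqref{camp},
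$$\alpha\,\E_\Q\sum_{i=0}^n(\xi_i\wedge y)\le L+\log\E e^{\alpha(\xi\wedge y)}+\lambda\int_A\varphi\rho\,d\mu.$$
Since $\varphi\ge0$ and $\rho\le m$ on $A$, Proposition \ref{prop:kac} bounds the last term by
$$m\lambda\int_A\varphi\,d\mu=m\alpha\,\E[g(X_0)e^{\alpha\xi};\ \xi<y]\le m\alpha\,\E[g(X_0)e^{\alpha(\xi\wedge y)}].$$
The times $s\in[\sigma_i,\sigma_{i+1})$ with $\xi\circ\theta_s<y$ contribute at most $\xi_i\wedge y$ to the integral of $g(X_s)$. Therefore
$$\int_0^\tau g(X_s)ds\le\sum_{i=0}^n(\xi_i\wedge y)+\int_0^\tau g(X_s)\1_{\{\xi\circ\theta_s\ge y\}}ds.$$
Take the expectation under $\Q$ and let $\lambda\uparrow\infty$. Then $\xi\downarrow\xi^A$, and the claim follows by dominated convergence.

2. Here take $y=1/\alpha$, $\varphi(z)=\E_z[1-e^{-\alpha(\xi\wedge y)}]$ and
$$Z=\exp\Big(\sum_{i=1}^n\big[\varphi(X_{\sigma_i})-\alpha(\xi_i\wedge y)\big]\Big).$$
As $(1-\varphi)e^{\varphi}\le1$, we have $\E Z\le1$. By \eqref{jensen}, \eqref{camp} and Proposition \ref{prop:kac},
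$$L+\alpha\,\E_\Q\sum_{i=1}^n(\xi_i\wedge y)\ge m\lambda\int_A\varphi\,d\mu=m\alpha\,\E[g(X_0)e^{-\alpha\xi};\ \alpha\xi<1]\ge m\alpha\,\E[g(X_0)(1-\alpha\xi)_+].$$
Only the last excursion extends beyond $\tau$, so $\sum_{i=1}^n(\xi_i\wedge y)\le\int_0^\tau g(X_s)ds+1/\alpha$. Let $\lambda\uparrow\infty$.
\end{proof}

Put $V_A=\int_0^ye^{\alpha s}H_A(s)ds$ and $V=\int_0^ye^{\alpha s}H(s)ds$, so that $\E e^{\alpha(T_A\wedge y)}=1+\alpha V_A$. Apply part 1 with $A=\{\rho\le m\}$ and $g=\1_{A^c}$, for which $\xi^A=T_A$. We get
\begin{equation}\label{plus}
\int(\rho-m)_+d\mu\le\frac{L+\log(1+\alpha V_A)}{\alpha}+m\alpha V_A+\E_\Q\int_0^\tau\1_{\{T_A\circ\theta_s\ge y\}}ds.
\end{equation}
The last term is at most $te^LH_A(y)$, since $\Q\le e^L\P$. Apply part 2 with $B=\{\rho\ge m\}$ and $g=\1_{B^c}$. Since $(\alpha T_B)\wedge1\le\alpha(T_B\wedge y)+\1_{\{T_B\ge y\}}$, we get
\begin{equation}\label{minus}
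\int(m-\rho)_+d\mu\le\frac{L+1}{\alpha}+m\alpha V_B+mH_B(y).
\end{equation}

\begin{cor}\label{cor:key}
If $\alpha V\le1$, there is a large set $A$ such that for all $0\le f\le1$,
$$\E_\Q S_\tau(f)\le\frac{L+1}{\alpha}+2t\alpha V+\max\Big\{2tH(y),\ \E_\Q\int_0^\tau\1_{\{T_A\circ\theta_s\ge y\}}ds\Big\}.$$
\end{cor}

\begin{proof}
Let $m$ be a median of $\rho$ under $\mu$. Then $\{\rho\le m\}$ and $\{\rho\ge m\}$ are both large, and $m\le2\mu(\rho)\le2t$. With $a=\mu(f)\in[0,1]$,
$$\E_\Q S_\tau(f)=\int(f-a)(\rho-m)d\mu\le(1-a)\int(\rho-m)_+d\mu+a\int(m-\rho)_+d\mu.$$
Now use \eqref{plus} and \eqref{minus}.
\end{proof}

\subsection{Bounds in the Ergodic Theorem}

\begin{theo}\label{thm:main}
For all $t,x,w,y,\alpha>0$, with $V=\int_0^ye^{\alpha s}H(s)ds$,
$$D(t,x+w)\le\max\Big\{\exp\big(1-\alpha x+2t\alpha^2V\big),\ \frac{2t}{w}H(y)\Big\}.$$
\end{theo}

\begin{proof}
We may assume $2t\alpha V\le x\le t$, since otherwise the bound is trivial. Then $\alpha V\le1$. Fix $0\le f\le1$ and suppose that $G=\{\sup_{s\le t}S_s(f)\ge x+w\}$ has probability $e^{-L}>0$. Let $\tau$ be the first passage time of $S(f)$ at $x+w$, truncated at $t$. Corollary \ref{cor:key} gives
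$$x+w\le\frac{L+1}{\alpha}+2t\alpha V+2te^LH(y).$$
So either $2te^LH(y)\ge w$, or $L\ge\alpha x-1-2t\alpha^2V$.
\end{proof}

For unbounded functions, the length of an excursion is replaced by the integral of $|f|$ along it. The bound is also sensitive to the $L^1(\mu)$ norm: if $|f|\le1$, the function $H_f$ below is at most $\min(\mu(|f|),H)$.

\begin{theo}
Let $f\in L^1(\mu)$, $\mu(f)=0$, and $\Xi_A=\int_0^{T_A}|f(X_s)|ds$. Let $t,x,w,y,\alpha>0$ with $\alpha y\ge1$. With suprema over large sets, put
$$H_f(s)=\sup_A\E[|f(X_0)|;\ \Xi_A\ge s],\quad V_f=\int_0^ye^{\alpha s}H_f(s)ds,\quad M_f=\sup_A\E e^{\alpha(\Xi_A\wedge y)}.$$
Then
$$\P\Big(\sup_{s\le t}S_s(f)\ge x+w\Big)\le\max\Big\{\sqrt{eM_f}\,\exp\Big(-\frac{\alpha x}{2}+2t\alpha^2V_f\Big),\ \frac twH_f(y)\Big\}.$$
\end{theo}

\begin{proof}
Choose $G$, $\tau$ and the median $m$ as before. With $g_1=f_+\1_{\{\rho>m\}}$ and $g_2=f_-\1_{\{\rho<m\}}$ we have $x+w\le\mu(g_1(\rho-m))+\mu(g_2(m-\rho))$. Part 1 of Proposition \ref{prop:key} bounds the first term by $(L+\log M_f)/\alpha+2t\alpha V_f+te^LH_f(y)$. Since $\alpha y\ge1$, part 2 bounds the second by $(L+1)/\alpha+2t\alpha V_f$. Conclude as above.
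\end{proof}

For an initial law $\nu$, define $H_\nu$ and $D_\nu$ by \eqref{HD} with $\P_\nu$ in place of $\P_\mu$. Large sets still refer to $\mu$, and $\nu$ need not be absolutely continuous.

\begin{prop}
For all $t,x,y>0$,
$$H_\nu(t)\le D_\nu(t,t/2)\qquad\mbox{and}\qquad D_\nu(t,x+y)\le H_\nu(y)+2D(t,x).$$
\end{prop}

\begin{proof}
The first bound is proved as \eqref{lower}. For the second, fix $0\le f\le1$ and let $G=\{\sup_{s\le t}S_s(f)\ge x\}$. By Markov's inequality $A=\{z:\P_z(G)\le2D(t,x)\}$ is large. Let $\sigma$ be the first $A$-mark. If $\sup_{s\le t}S_s(f)\ge x+y$, then either $\sigma\ge y$, or $G$ occurs for the path shifted by $\sigma$. Use the Markov property and let $\lambda\uparrow\infty$.
\end{proof}

In the polynomial case we obtain an inequality of Fuk--Nagaev type. Its hypothesis can be arranged by a linear change of time whenever $H(s)=O(s^{-q})$.

\begin{cor}\label{cor:fn}
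Suppose $H(s)\le(1+s)^{-q}$ for all $s$, where $q>0$, and put $v(x)=\int_0^x(1+s)^{-q}ds$. There is a constant $C_q$ depending only on $q$ such that for all $t,x>0$,
$$D(t,x)\le\exp\Big(1-\frac{x^2}{64e\,t\,v(x)}\Big)+C_q\,\frac{t}{x^{q+1}}.$$
\end{cor}

\begin{proof}
Choose $c\ge1$ with $u^q\le ce^u$ for all $u\ge0$. Put $y=x/(16c)$ and $p=ty^{-q-1}$; we may assume $p<1$. Splitting the integral at $1/\alpha$ gives $V\le ev(x)+cy^{-q}e^{2\alpha y}/\alpha$. Take
$$\alpha=\min\Big\{\frac{x}{16e\,t\,v(x)},\ \frac{\log(1/p)}{2y}\Big\}.$$
Then $2t\alpha V\le x/8+2cy=x/4$. Theorem \ref{thm:main}, with $x$ split into two halves, gives $D(t,x)\le\max\{e^{1-\alpha x/4},p\}$, and the claim follows.
\end{proof}

\section{Necessary and sufficient conditions}

We call {\it rate} a non-increasing log-convex function $r:[0,\infty)\to(0,1]$ with $r(0)=1$. Examples are $(1+t)^{-q}$ for $q>0$ and $\exp(-t^\gamma)$ for $0<\gamma\le1$.

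\begin{theo}\label{thm:rate}
If $H\le Kr$ for a rate $r$ and some $K\ge1$, then for all $t>0$ and $0<\eps\le1$,
$$D(t,\eps t)\le\frac{4K}{\eps}\,r\Big(\frac{\eps^2t}{36K}\Big).$$
\end{theo}

\begin{proof}
Let $y=\eps^2t/(36K)$ and write $r(y)=e^{-\kappa y}$; we may assume $\kappa>0$. By log-convexity $H(s)\le Ke^{-\kappa s}$ on $[0,y]$. For $\alpha=\eps\kappa/(9K)$ this gives $\alpha V\le K\alpha/(\kappa-\alpha)\le\eps/8$. Apply Theorem \ref{thm:main} with $x=w=\eps t/2$. The exponent is at most $1-\alpha\eps t/4=1-\kappa y$, and the second term is at most $4Kr(y)/\eps$.
\end{proof}

\begin{cor}\label{cor:hoef}
\begin{enumerate}
\item If $H(t)\le e^{-\kappa t}$ for all $t$, then $D(t,\eps t)\le e^{1-\kappa\eps^2t/10}$ for all $t,\eps>0$. Conversely, if $D(t,\eps t)\le e^{1-\kappa\eps^2t}$ for all $t,\eps>0$, then $H(t)\le e^{-\kappa t/10}$ for all $t$.
\item If $X$ is reversible, then for all $t>0$ and $0<\eps\le1/2$,
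$$H(t)\le D(t,\eps t)\le\frac4\eps\,H\Big(\frac{\eps^2t}{36}\Big).$$
\end{enumerate}
\end{cor}

\begin{proof}
1. We may assume $\eps\le1$. In Theorem \ref{thm:main} take $\alpha=\eps\kappa/5$, so that $\alpha V\le\eps/4$, and let $y\to\infty$ and then $w\to0$. For the converse, \eqref{lower} and Lemma \ref{lem:gaps} give $H(t)\le\min(\frac12,e^{1-\kappa t/4})\le e^{-\kappa t/10}$ for $t>0$.

2. Let ${\cal L}$ be the generator on $L^2(\mu)$. By the Feynman--Kac formula, $H_A(t)=\lim_{\lambda\to\infty}\langle1,e^{t({\cal L}-\lambda\1_A)}1\rangle$. Since ${\cal L}$ is self-adjoint, $H_A$ is log-convex, and so is $H$. Apply Theorem \ref{thm:rate} with $r(t)=\max(H(t),e^{-nt})$ and let $n\to\infty$.
\end{proof}

So far the hypotheses were uniform over large sets. The next theorem shows that this uniformity is automatic.

\begin{theo}\label{thm:iff}
Let $r$ be a rate tending to zero. The following are equivalent.
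\begin{enumerate}
\item[(a)] For every large set $A$ there is $C$ such that $\P(T_A\ge t)\le Cr(t/C)$ for all $t$.
\item[(b)] For every bounded $f$ and every $\eps>0$ there is $C$ such that $\P(|S_t(f)|\ge\eps t)\le Cr(t/C)$ for all $t$.
\item[(c)] There is $C$ such that $H(t)\le Cr(t/C)$ for all $t$.
\item[(d)] There is $C$ such that $D(t,\eps t)\le C\eps^{-1}r(\eps^2t/C)$ for all $t>0$ and $0<\eps\le1$.
\end{enumerate}
\end{theo}

\begin{proof}
Theorem \ref{thm:rate} shows that (c) implies (d), which clearly implies (b). Taking $f=\1_{A^c}$, (b) implies (a). We assume (a) and prove (c). Write $r_k(t)=kr(t/k)$.

{\it Step 1: sets of almost full measure.} There is $k\ge2$ such that, with $\delta=2^{-k}$,
\begin{equation}\label{unif}
H_B\le r_k\qquad\mbox{whenever }\mu(B^c)\le\delta.
\end{equation}
Otherwise choose a counterexample $B_k$ for each $k\ge2$. The set $\bigcap_kB_k$ is large and violates (a).

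{\it Step 2: $H$ tends to zero.} We intersect asymptotically invariant sets, a device known in ergodic theory, see \cite{JS}. First, $\P$ is ergodic. Indeed, an invariant event of a stationary Markov process agrees almost surely with some $\{X_0\in A\}$. Passing to the complement we may suppose $A$ large. Then $T_A=\infty$ almost surely on $\{X_0\notin A\}$, and (a) forces $\mu(A)=1$.

Suppose that $\inf H>2\eta>0$. Choose large sets $A_n$ with $H_{A_n}(2n)\ge2\eta$, and put
$$u_n(z)=\P_z(T_{A_n}\ge n),\qquad B_n=\{u_n\le\eta\},\qquad g_n=\min(1,u_n/\eta),\qquad Y_n=\1_{\{T_{B_n}\ge n\}}.$$
Lemma \ref{lem:enl}, with $u=0$ and $y=\ell=n$, gives $\E Y_n\ge\eta$. By Lemma \ref{lem:gaps}, $g_n$ vanishes almost everywhere on $A_n$, so $\mu(g_n)\le1/2$.

Fix $s>0$. By the same lemma, $\E|Y_n\circ\theta_s-Y_n|\le2(H_{B_n}(n)-H_{B_n}(n+s))\le4s/n$. The same bound for $A_n$ gives $\mu(|P_su_n-u_n|)\le4s/n$, where $P_s$ is the semigroup. Hence
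$$\E(u_n(X_s)-u_n(X_0))^2=2\mu\big(u_n(u_n-P_su_n)\big)\to0.$$
Thus every weak limit point in $L^2(\P)$ of $Y_n-\E Y_n$, or of $g_n(X_0)-\mu(g_n)$, is shift invariant. By ergodicity both sequences tend weakly to zero.

Fix $j$ with $(2/3)^j\le\delta$, and let $T$ be arbitrary. By the weak convergence we can choose successively $T\le n_1<\dots<n_j$ such that
$$\mu(g_{n_1}\cdots g_{n_j})\le(2/3)^j,\qquad\E[Y_{n_1}\cdots Y_{n_j}]\ge(\eta/2)^j.$$
Since $g_n=1$ outside $B_n$, the set $B=\bigcup_iB_{n_i}$ satisfies $\mu(B^c)\le\delta$ and $H_B(T)\ge(\eta/2)^j$. For large $T$ this contradicts \eqref{unif}.

{\it Step 3: all large sets.} By Step 2, fix $\ell$ with $eH(\ell)\le\delta/8$. Let $A$ be large and $F=E\setminus A(\ell,1/e)$, so that $\mu(F)\le\delta/8$. By part 2 of Lemma \ref{lem:enl},
$$H_A(t)\le5e^{-t/(4\ell)}+\P(G),\qquad G=\Big\{\int_0^t\1_F(X_s)ds\ge t/2\Big\}.$$
Suppose $\P(G)=e^{-L}>0$. We use \eqref{plus} with $\tau=t$ and $m=t/\delta$. The set $B=\{\rho\le m\}$ satisfies $\mu(B^c)\le\delta$, hence $H_B\le r_k$. Put $c=\delta/(9k)$ and $y=ct/8$. Write $r(y/k)=e^{-\kappa y}$, where $\kappa>0$ because $r$ is log-convex and tends to zero, and take $\alpha=c\kappa$. Then $\alpha V_B\le kc/(1-c)\le\delta/8$, and
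$$\frac t2\le m\mu(F)+\int(\rho-m)_+d\mu\le\frac t8+\frac{L+1}{\alpha}+\frac t8+te^Lr_k(y).$$
So either $e^Lr_k(y)\ge1/8$, or $L+1\ge\alpha t/8=\kappa y$. In both cases $\P(G)\le8r_k(y)$. Therefore $H(t)\le5e^{-t/(4\ell)}+8r_k(ct/8)$. Log-convexity gives $r(s)\ge r(1)^{1+s}$, so the first term is also at most $Cr(t/C)$ for some $C$.
\end{proof}

\section{Exact asymptotics}

Below the exponential scale, the constants in the preceding results can be made exact. We refer to \cite{BGT} for regular variation. The proofs show that both theorems of this section remain true if $\sup_{s\le t}S_s(f)$ is replaced by $S_t(f)$ in the definition of $D$.

\subsection{Logarithmic asymptotics}

\begin{theo}\label{thm:log}
Suppose that $\psi=-\log H$ tends to infinity and is regularly varying of index $\gamma\in[0,1)$. Then for every $0<\eps<1$,
$$\log D(t,\eps t)\sim\log H(\eps t)\qquad\mbox{as }t\to\infty.$$
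\end{theo}

\begin{proof}
Let $x=y=\eps t$, fix a small $\delta>0$, and put $\alpha=(1-\delta)\psi(x)/x$, which tends to zero. The function $\psi(s)/s$ is regularly varying of negative index, so its infimum over $[1,x]$ is equivalent to $\psi(x)/x$ (\cite{BGT}, Theorem 1.5.3). Hence $\alpha s\le(1-\delta/2)\psi(s)$ on $[1,x]$ for large $t$, and
$$\alpha V\le\alpha e^{\alpha}+\int_0^\infty\exp\Big(-\frac\delta2\max\{v,\psi(v/\alpha)\}\Big)dv\to0$$
by dominated convergence. Split $x$ as $(1-\delta)x+\delta x$ in Theorem \ref{thm:main}. Since $t\alpha\le\psi(x)/\eps$, we get $\log D(t,x)\le-((1-\delta)^2-o(1))\psi(x)$.

For the lower bound let $x'=(\eps+2\delta)t\le t$, and fix $\ell$ with $eH(\ell)\le\delta$. Choose a large set $A$ with $H_A(x')\ge H(x')/2$. Let $f$ be the indicator of the complement of $A'=A(\ell,1/e)$, so that $\mu(f)\le\delta$. If $T_A\ge x'$ and $\int_0^{T_A}\1_{A'}(X_s)ds<\delta t$, then $S_t(f)\ge\eps t$. By Lemma \ref{lem:enl},
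$$\P(S_t(f)\ge\eps t)\ge\tfrac12H(x')-5e^{-\delta t/(2\ell)}.$$
The last term is negligible because $\psi(t)=o(t)$. Finally $\psi(x')\sim(1+2\delta/\eps)^\gamma\psi(x)$. Let $\delta\to0$.
\end{proof}

\subsection{The polynomial case: a single long excursion}

In this subsection $H$ is regularly varying of index $-q<0$. We call $A$ a {\it core} if $\mu(A)>1/2$ and $H_A(t)\sim H(t)$ as $t\to\infty$. A core plays the part that an atom plays in the regeneration method.

\begin{lem}\label{lem:core}
There are cores of measure arbitrarily close to $1$. Every core $A$ satisfies
\begin{equation}\label{star}
\sup_{B\ {\rm large}}\P(T_B\ge y>T_A)=o(H(y))\qquad\mbox{as }y\to\infty.
\end{equation}
\end{lem}

\begin{proof}
Put $\ell=y^{3/4}$. For a large set $B$ let $B^y=B(\ell,H(\ell)^{1/2})$. Its complement has measure at most $H(\ell)^{1/2}=y^{-3q/8+o(1)}$. We claim that, uniformly in $B$,
\begin{equation}\label{starstar}
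\P(T_B\ge y>T_{B^y})=o(H(y)).
\end{equation}
This event is covered by the three events
$$\{y\le T_B<y+2\ell\},\quad\{T_{B^y}\circ\theta_\ell\ge y,\ T_{B^y}<y+\ell\},\quad\{T_B\ge y+2\ell,\ T_{B^y}\circ\theta_\ell<y\}.$$
The first two have probabilities $H_B(y)-H_B(y+2\ell)$ and $H_{B^y}(y)-H_{B^y}(y+\ell)$. Both are $O(H(y/2)\ell/y)$ by Lemma \ref{lem:gaps}. By Lemma \ref{lem:enl} the third has probability at most $H(\ell)^{3/2}=y^{-9q/8+o(1)}$. This proves \eqref{starstar}.

Let $y_j=j^M$ with $M>8/(3q)$, and choose large sets $B_j$ with $H_{B_j}(y_j)\sim H(y_j)$. The measure of $A=\bigcap_{j\ge j_0}B_j^{y_j}$ tends to $1$ as $j_0\to\infty$. By \eqref{starstar}, $H_A(y_j)\ge(1-o(1))H(y_j)$. Since $H(y_{j+1})\sim H(y_j)$, monotonicity shows that $A$ is a core for large $j_0$.

Now let $A$ be any core. For large $y$, all the sets $A\cap B^y$ are large. Therefore
$$\P(T_{B^y}\ge y>T_A)\le H_{A\cap B^y}(y)-H_A(y)\le H(y)-H_A(y)=o(H(y)).$$
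Together with \eqref{starstar} this gives \eqref{star}.
\end{proof}

\begin{theo}\label{thm:exact}
Suppose that $H$ is regularly varying of index $-q<0$. Let $a>\max(\frac12,\frac1{1+q})$, let $x=x(t)$ satisfy $t^a\le x<t$, and put $p=\frac txH(x)$. Let $A$ be a core and $J$ its longest gap in $[0,t]$ (the first one in case of a tie, and empty if there is none). As $t\to\infty$, the following holds.
\begin{enumerate}
\item For every $\delta>0$, uniformly in $0\le f\le1$,
$$\P\Big(\sup_{s\le t}\Big|S_s(f)-\int_{J\cap[0,s]}(f(X_u)-\mu(f))du\Big|>\delta x\Big)=o(p).$$
\item $\P(|J|>x)\sim\big(1+q\,\frac{t-x}{x}\big)H(x)$, which is of order $p$.
\item If $\limsup x/t<1$, then $D(t,x)\sim\big(1+q\,\frac{t-x}{x}\big)H(x)$.
\end{enumerate}
\end{theo}

\begin{proof}
Since $t\le x^{1/a}$, we have $p\to0$; also $p\ge H(x)=x^{-q+o(1)}$. Fix $0<b<1+\min(q,1)-1/a$ and put $K=(q+1)/b$. Fix $0<\delta\le1/2$, and let $y=\delta x$ and $\alpha=b(\log x)/y$. The estimates below may depend on $\delta$, but are uniform in $f$. We write $S$ for $S(f)$.

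We have $V\le x^b\int_0^yH$, hence
\begin{equation}\label{small}
t\alpha V\le x^{1/a+b-\min(q,1)+o(1)}=o(y).
\end{equation}
In particular $\alpha V\to0$. As $e^{-\alpha Ky}=x^{-q-1}$, Theorem \ref{thm:main} with $w=y$ gives $D(t,(K+2)y)=O(p)$.

Call a gap of $A$ {\it long} if its length is at least $y$. Let $\zeta_j$ be the stopping time at which the $j$-th long gap reaches length $y$, and let $e_j$ be the right end of this gap. Let $N=\#\{j:\zeta_j\le t\}$. Since $N\le N(t,y/2)$, Lemma \ref{lem:gaps} gives $\E N=O(p)$.

{\it Step 1: before the first long gap.} We show that
\begin{equation}\label{before}
\P\Big(\sup_{s\le\zeta_1\wedge t}|S_s|\ge(K+2)y\Big)=o(p).
\end{equation}
Replacing $f$ by $1-f$, it is enough to consider $G=\{\sup_{s\le\zeta_1\wedge t}S_s\ge(K+2)y\}$. Suppose that $\P(G)=e^{-L}\ge\eta p$, for a fixed $\eta>0$, along a sequence of times $t\to\infty$ and functions $f$. Then $(L+1)/\alpha\le Ky$ for large $t$.

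Let $\tau$ be the first passage time of $S$ at $(K+2)y$, truncated at $\zeta_1\wedge t$. For $s<\zeta_1-y$ we have $T_A\circ\theta_s<y$. So \eqref{star} gives, for every large set $B$,
$$\E_\Q\int_0^\tau\1_{\{T_B\circ\theta_s\ge y\}}ds\le y+\frac{t}{\eta p}\,\P(T_B\ge y>T_A)=y+o(y).$$
Also $tH(y)=O(px)=o(y)$. By \eqref{small} and Corollary \ref{cor:key}, $(K+2)y=\E_\Q S_\tau\le(K+1)y+o(y)$, a contradiction.

{\it Step 2: after a long gap.} Call the $j$-th long gap {\it bad} if $e_j\le t$ and either
$$\sup_{e_j\le s\le t}|S_s-S_{e_j}|>(K+3)y$$
or $[e_j,t]$ contains a gap of length at least $2y$. We show that the expected number of bad gaps is $o(p)$. Put
$$\Delta=\Big\{\sup_{s\le t}|S_s|\ge(K+2)y\Big\}\cup\{N\ge1\},\qquad B=A\cap\{z:\P_z(\Delta)\le\sqrt p\}.$$
Since $\P(\Delta)=O(p)$ and $\mu(A)>1/2$, the set $B$ is large when $t$ is large.

Suppose first that $e_j\le t$ and $T_B\circ\theta_{e_j}\ge y$. Then $T_B\circ\theta_s\ge y>T_A\circ\theta_s$ for all $s\in(e_j-y,e_j)$. These intervals are disjoint subsets of $[0,t]$. By \eqref{star}, the expected number of such $j$ is at most $\frac ty\P(T_B\ge y>T_A)=o(p)$.

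Suppose next that the $j$-th long gap is bad and $T_B\circ\theta_{e_j}<y$. Let $\sigma$ be the first $B$-mark after $\zeta_j$. For all large $\lambda$ we have $e_j\le\sigma<e_j+y$, and then $\Delta$ occurs for the path shifted by $\sigma$. By Fatou's lemma and the Markov property, this case has probability at most $\sqrt p\,\P(\zeta_j\le t)$. The sum over $j$ is $\sqrt p\,\E N=o(p)$.

{\it Step 3: conclusion.} Outside an event of probability $o(p)$, the event in \eqref{before} does not occur and no gap is bad. If $N=0$, then $|J|<y$, and the supremum in 1 is at most $(K+3)y$. If $N\ge1$, let $J_1$ be the first long gap in $[0,t]$. The supremum in 1, with $J_1$ in place of $J$, is at most $(2K+5)y$. If $J\ne J_1$, then $J$ comes after $J_1$, so $|J_1|\le|J|<2y$. In all cases the supremum is at most $(2K+9)\delta x$. Since $K$ does not depend on $\delta$, this proves 1.

Now take $\delta=1/2$. Among the gaps in $[0,t]$ longer than $x$, all but the last are bad. Hence $\P(|J|>x)=\E N(t,x)-o(p)$. The function $H_A$ is convex and regularly varying, so the monotone density theorem (\cite{BGT}, Section 1.7) gives $|H_A'(x)|\sim qH(x)/x$. Part 3 of Lemma \ref{lem:gaps} then proves 2.

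Finally, 1 gives, for small $\delta$,
$$D(t,x)\le\P(|J|>(1-2\delta)x)+o(p),\qquad\P(S_t(\1_{A^c})\ge x)\ge\P\Big(|J|>\frac{(1+\delta)x}{\mu(A)}\Big)-o(p).$$
Apply 2, decreasing $a$ slightly if necessary. Letting $\delta\to0$ and $\mu(A)\to1$, as Lemma \ref{lem:core} allows, we obtain 3.
\end{proof}

\section{Estimation of hitting times of large sets}

We end with three situations in which $H$ can be estimated.

\subsection{Strong mixing}

Let $\alpha_X(t)$ be the Rosenblatt mixing coefficient of the stationary process. If a set is avoided during $[0,3t]$, it is avoided during $[0,t]$ and during $[2t,3t]$. Hence
$$H(3t)\le H(t)^2+\alpha_X(t).$$
Suppose that $\alpha_X(t)=O(t^{-q})$. As $H\le1/2$ on $(0,\infty)$, it follows that $H\to0$. Then $H(3t)\le3^{-q-1}H(t)+O(t^{-q})$ for large $t$, so $H(t)=O(t^{-q})$ and Corollary \ref{cor:fn} applies. For chains, the same argument works with the function $h$ of Remark \ref{rem:usual}.

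For $q\ne1$ this recovers the inequalities of \cite{DGM} for strongly mixing chains. For $q=1$ it gives, with a constant $C$ and for $t\ge2$,
$$D(t,x)\le C\frac{t}{x^2}+C\exp\Big(-\frac{x^2}{Ct\log t}\Big).$$
This bound is proposed, and left unproved, in the first section of \cite{DGM}. We obtain it for the supremum norm only; the question there also concerns other norms.

\subsection{Weak Poincar\'e inequalities}

Let ${\cal L}$ be the generator on $L^2(\mu)$ and ${\cal L}^*$ its adjoint. We use the weak Poincar\'e inequality of R\"ockner and Wang, \cite{RW}: for a non-increasing function $\beta>0$,
\begin{equation}\label{wpi}
{\rm Var}_\mu(u)\le\beta(s)\langle-{\cal L}u,u\rangle+s\,{\rm osc}(u)^2\qquad\mbox{for all $s>0$ and all bounded $u$ in the domain.}
\end{equation}

\begin{cor}
Suppose that ${\cal L}$ and ${\cal L}^*$ satisfy \eqref{wpi}. Define $r(t)$ by $10\int_{r(t)}^1\beta(v/10)\frac{dv}{v}=t$. Then $H\le r$, and for all $t>0$ and $0<\eps\le1$,
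$$D(t,\eps t)\le\frac4\eps\,r\Big(\frac{\eps^2t}{36}\Big).$$
\end{cor}

\begin{proof}
We follow the usual differential inequality argument, see for instance \cite{ALPW}. Let $A$ be large. The bound $|\mu(u)|\sqrt{\mu(A)}\le\|u\1_A\|_2+{\rm Var}_\mu(u)^{1/2}$ implies $\|u\|_2^2\le5{\rm Var}_\mu(u)+4\|u\1_A\|_2^2$. Let $\lambda\ge1/\beta(1/10)$, $u_t=e^{t({\cal L}-\lambda\1_A)}1$ and $\phi(t)=\|u_t\|_2^2$. Then $0\le u_t\le1$, and \eqref{wpi} gives for $s\le1/10$
$$\phi\le5\beta(s)\big(\langle-{\cal L}u_t,u_t\rangle+\lambda\|u_t\1_A\|_2^2\big)+5s=-\tfrac52\beta(s)\phi'+5s.$$
Choosing $s=\phi/10$ yields $\phi'\le-\phi/(5\beta(\phi/10))$, so $\phi(t/2)\le r(t)$. The same holds for $u_t^*$, defined with ${\cal L}^*$. Hence
$$H_A(t)\le\langle1,u_t\rangle=\langle u^*_{t/2},u_{t/2}\rangle\le r(t).$$
Since $\beta$ is non-increasing, $t$ is a convex increasing function of $\log(1/r)$. Thus $r$ is a rate, and Theorem \ref{thm:rate} applies.
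\end{proof}

For $\beta(s)=cs^{-2/k}$ we get the rate $t^{-k/2}$, with or without symmetry. In this case \cite{CG} obtains $t^{-n}$ for integers $n<k/2$ under symmetry, and $n<k/4$ without it. If $\beta(s)$ is of order $\log^k(1/s)$, we get the rate $\exp(-ct^{1/(1+k)})$. The constants depend only on $\beta$, so they do not involve the dimension or any minorization.

\subsection{Diffusions with critical drift}

Consider in $\R^d$ the equation $dX_t=b(X_t)dt+dW_t$, where $b$ is locally Lipschitz and
\begin{equation}\label{drift}
\langle b(z),z\rangle\to-\vartheta\quad\mbox{as }|z|\to\infty,\qquad q:=\vartheta-d/2>0.
\end{equation}
The tangential part of $b$ is arbitrary, so $X$ is in general not reversible. For $d=1$ this includes the example $b(z)=-\vartheta z/(1+z^2)$ of \cite{LLL}. We use the following classical facts, see \cite{Kh}. The process is non-explosive and positive recurrent, $\mu$ has a positive continuous density, and the transition density is locally bounded from below at positive times. Write $\bar\mu(\varrho)=\mu(|z|>\varrho)$.

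\begin{prop}\label{prop:diff}
Under \eqref{drift}, $\bar\mu$ is regularly varying of index $-2q$, and
$$H(t)\sim\frac{\bar\mu(\sqrt{2t})}{\Gamma(q+1)}.$$
Every centered ball of measure greater than $1/2$ is a core.
\end{prop}

\begin{proof}
Away from the origin, $|X|$ is a Brownian motion with drift
$$\frac{d-1+2\langle b(X),X\rangle}{2|X|}=-\frac{2q+1+o(1)}{2|X|}.$$
Let $h$ be the density of $|X_0|$ under $\P$, and let $\bar b(\varrho)$ be the mean of this drift given $|X_0|=\varrho$. It\^o's formula and stationarity give $\int(\frac12\chi'+\bar b\chi)h=0$ for all $\chi\in C_c^\infty(0,\infty)$. So $h'=2\bar bh$. It follows that $h$ is regularly varying of index $-2q-1$, and $\bar\mu$ of index $-2q$.

A Bessel process of index $-a<0$ has drift $(1-2a)/(2\varrho)$. Started at $\varrho$, it reaches $0$ at a time distributed as $\varrho^2/(2\gamma_a)$, where $\gamma_a$ has the Gamma law of parameter $a$, see \cite{BS}. For $a>q$ and $\gamma_a$ independent of $X_0$, Breiman's lemma, \cite{Br}, gives
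$$\P\big(|X_0|^2/(2\gamma_a)\ge t\big)\sim c_a\,\bar\mu(\sqrt{2t}),\qquad c_a=\E\gamma_a^{-q}=\Gamma(a-q)/\Gamma(a).$$
Fix $0<\eta<\min(q,1)$ and let $a_\pm=q+1\pm\eta$. Choose a closed centered ball $U$ with $\mu(U)\ge3/4$, outside which the radial drift lies between the Bessel drifts of indices $-a_+$ and $-a_-$. The comparison theorem yields
\begin{equation}\label{sand}
(c_{a_+}-o(1))\,\bar\mu(\sqrt{2t})\le H_U(t)\le(c_{a_-}+o(1))\,\bar\mu(\sqrt{2t}).
\end{equation}
For the lower bound we used that the Bessel passage time from the radius of $U$ to $0$ has the negligible tail $O(t^{-a_+})$.

Fix $q'$ with $\max(q,1)<q'<a_-$. The comparison also gives $\E_zT_U^{q'}\le C|z|^{2q'}$. Starting in $U$, cut the path into trials: wait two units of time, then wait for the return to $U$. Since $\langle b(z),z\rangle$ is bounded, the moments of $X_2$ are bounded for starting points in $U$. So the duration of a trial has a bounded $q'$-th moment.

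A large set $B$ satisfies $\mu(B\cap U)\ge1/4$. By the density bounds, each trial spends a positive time in $B$ with conditional probability at least some $c>0$ not depending on $B$. Minkowski's inequality then gives
$$\sup_{B\ {\rm large}}\ \sup_{z\in U}\|T_B\|_{L^{q'}(\P_z)}\le C\sum_{i\ge0}(1-c)^{i/q'}<\infty.$$
Hence $H_U(t)\le H(t)\le H_U((1-\eta)t)+O(t^{-q'})$. Use \eqref{sand} and let $\eta\to0$ to get the asymptotics of $H$. Any centered ball $U_0$ of measure greater than $1/2$ lies in such a ball $U$. Then $H_U\le H_{U_0}\le H$, which shows that $U_0$ is a core.
\end{proof}

\begin{cor}
Assume \eqref{drift}. Let $f$ be bounded with a limit $f(\infty)$ at infinity, and let $0<\eps<c:=|f(\infty)-\mu(f)|$. Then, as $t\to\infty$,
$$\P_\mu\left(\left|\frac1t\int_0^tf(X_s)ds-\mu(f)\right|\ge\eps\right)\sim\Big(1+q\,\frac{c-\eps}{\eps}\Big)\frac{\bar\mu\big(\sqrt{2\eps t/c}\big)}{\Gamma(q+1)}.$$
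\end{cor}

\begin{proof}
Given $\delta>0$, take as core a centered ball outside which $|f-f(\infty)|\le\delta$. By part 1 of Theorem \ref{thm:exact}, $|S_t(f)|$ differs from $c|J|$ by at most $2\delta t$, outside an event of probability $o(H(t))$. Apply part 2 with $x=(\eps\pm3\delta)t/c$, use Proposition \ref{prop:diff}, and let $\delta\to0$.
\end{proof}

\end{document}
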